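\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mdframed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\title{Approximate Counting of Degree-Bounded Spanning Trees\\
and Constrained Strongly Rayleigh Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The spanning trees of a graph can be counted with one determinant, but under degree bounds it is NP-hard even to decide whether a tree exists. We study the counting problem when the bounds leave some room. We give a \emph{fully polynomial randomized approximation scheme (FPRAS)} for the number of degree-bounded spanning trees of an \emph{arbitrary} graph, provided that the bound of every vertex is at least an absolute constant times its expected degree in a random spanning tree. Unless $\mathrm{NP}=\mathrm{RP}$, this condition is optimal up to the value of the constant. For example, for every sufficiently large fixed $k$ we can approximately count the spanning trees of maximum degree at most $k$ in all vertex-transitive graphs.

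More generally, we obtain an FPRAS for any strongly Rayleigh measure, such as a determinantal point process, under any number of cardinality constraints with bounded overlap and constant-factor slack. This is a counting local lemma for measures that have no sparse dependency graph. The main step is a complex-analytic version of the barrier argument of Marcus, Spielman and Srivastava (2015). It applies to truncations, which do not preserve stability, and yields a zero-free disc. Inside this disc we extrapolate from low densities, at which a simple Markov chain mixes rapidly.
\end{abstract}

\section{Introduction}

Spanning trees with degree bounds are among the basic objects of network design, see, e.g., \cite{FR,SL,Bansal}. Given a connected graph $G$ and an integer $b_v$ for every vertex $v$, one asks for a spanning tree $T$ with $\deg_T(v)\le b_v$ for all $v$. Hamilton paths are a special case, so the problem is NP-hard. A little room makes it easy: if a solution exists, then a tree exceeding the bounds by at most one can be found in polynomial time \cite{FR,SL}. The question we address is whether some room also makes it possible to approximately \emph{count} the solutions.

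The obvious approach is to draw random spanning trees and record how many respect the bounds. This needs bounds that grow with the size of the graph. In the complete graph on $n$ vertices every expected degree is below $2$, yet a random spanning tree typically has a vertex of degree about $\ln n/\ln\ln n$ \cite{Moon}. For a fixed bound $k$, only an exponentially small fraction of the trees qualify.

Each constraint is unlikely to be violated here, but there are too many of them for a union bound. This is the setting of the Lov\'asz Local Lemma, whose counting version is now well understood for independent variables \cite{Moitra,LWYZZ,JMP}. Those results do not apply to random spanning trees, in which the degrees of distant vertices are dependent. The dependence also has the wrong sign for the lopsided form of the lemma. By negative association, forcing small degrees in one part of the graph makes large degrees in another part more likely.

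The same obstacle arises for \emph{determinantal point processes (DPPs)}, which are used to model diverse subsets of a data set. Suppose, for instance, that every document has an author, a topic and a source, and that a selection may contain only a limited number of documents with the same author, topic or source. To evaluate the likelihood of a selection, one needs the normalizing constant of a DPP under many overlapping quotas. Kulesza and Taskar \cite{KT} raised the problem of handling DPPs with combinatorial constraints. Celis et al.~\cite{Celis} solved it for a constant number of quotas.

\subsection{Our contributions}

We show that a constant factor of room suffices in both problems. For a graph with positive edge weights, the weight of a spanning tree is the product of the weights of its edges. A \emph{random spanning tree} is drawn with probability proportional to its weight.

\begin{theorem}\label{thm:trees}
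Let $G$ be a connected graph with at least two vertices and positive rational edge weights, and let $T$ be a random spanning tree of $G$. Suppose that the integers $b_v$ satisfy
\[
b_v\ge 1000\cdot\E[\deg_T(v)]\qquad\text{for every vertex }v.
\]
Then there is an FPRAS for the total weight of the spanning trees that respect the bounds $b_v$. These trees carry at least a fraction $\prod_v(1-e^{-b_v/50})$ of the weight of all spanning trees.
\end{theorem}

The hypothesis can be checked in polynomial time, and nothing else is assumed about $G$. To our knowledge, this is the first FPRAS for general graphs that allows constant degree bounds at all vertices. We list three consequences for unweighted graphs. Write $c(G)$ for the number of spanning trees, and $c_k(G)$ for the number of those with maximum degree at most $k$.

\begin{corollary}\label{cor:classes}
There is an FPRAS for $c_k(G)$, and $c_k(G)\ge(1-e^{-k/50})^n\,c(G)$, for connected simple graphs $G$ on $n\ge2$ vertices in each of the following cases:
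\begin{enumerate}
\item[(a)] $G$ is vertex-transitive and $k\ge2000$;
\item[(b)] $G$ is $r$-regular with second largest adjacency eigenvalue at most $(1-\gamma)r$, where $\gamma>0$, and $k\ge2000/\gamma$;
\item[(c)] $G$ has minimum degree at least $6000\,n/k$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:trees} is a special case of a result on \emph{strongly Rayleigh} measures (Definition~\ref{def:sr}), a class that contains random spanning trees and DPPs. Let $X$ be a random subset of a ground set $E$ of size $N$. We are given sets $S_1,\dots,S_m\subseteq E$, such that every element lies in at most $t$ of them, and integer capacities $b_1,\dots,b_m$. A set $K\subseteq E$ \emph{satisfies constraint $i$} if $|K\cap S_i|\le b_i$. We write $M_i=\E|X\cap S_i|$ and assume that
\begin{equation}\label{eq:slack}
b_i\ge200\,t\,\big(M_i+\ln(2t)\big)\qquad\text{for all }i\in[m].
\end{equation}
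Neither the size of $S_i$ nor the number of sets it meets is restricted.

\begin{theorem}\label{thm:main}
Let $X$ have a strongly Rayleigh distribution, given by an evaluation oracle for its generating polynomial, and assume \eqref{eq:slack}. Let $Z$ be the probability that $X$ satisfies all $m$ constraints. Then
\[
Z\ge\prod_{i=1}^m\big(1-e^{-b_i/(25t)}\big),
\]
and for every fixed $t$ there is an FPRAS for $Z$. For general $t$, the algorithm uses $N^{O(1)}(2m/\epsilon)^{O(\log 2t)}$ oracle calls and arithmetic operations to achieve relative error $\epsilon$.
\end{theorem}

Most of the work goes into showing that a polynomial $Z(s)$ with $Z(1)=Z$ has no zeros in the disc $|s|\le2$ (Theorem~\ref{thm:zero}). Arguments about stable polynomials usually rely on operations that preserve stability, and imposing a capacity is not such an operation. We show that it preserves a weaker property, namely a bound on the logarithmic derivatives over a suitable unbounded domain.

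\begin{remark}\label{rem:limits}
We have not optimized the constant in Theorem~\ref{thm:trees}. It cannot be replaced by any constant below $1$ unless $\mathrm{NP}=\mathrm{RP}$. Indeed, the Hamilton path problem is NP-complete for graphs of maximum degree three \cite{GJ}. Attaching $k-2$ leaves to every vertex turns Hamilton paths into spanning trees of maximum degree at most $k$, in a graph where no degree exceeds $k+1$. We also point out that our results concern counting only. We do not obtain a sampler (see Section~\ref{sec:disc}).
\end{remark}

\subsection{Related work}

Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} gave an FPRAS for the bases of a matroid. Recent preprints of OpenAI \cite{OpenAI} and of Chen and Liu \cite{CL} do so for the common bases of two matroids. This covers spanning trees with arbitrary degree bounds on an \emph{independent} set of vertices, because the constraints are then disjoint. Closest to Theorem~\ref{thm:trees} is the FPRAS of Chen and Liu \cite[Corollary C.25]{CL} for degree-bounded \emph{forests} with edge weights at most one. It needs no slack, but it does not isolate the spanning trees, which can be an exponentially small fraction of the forests. The exact algorithm of Celis et al.~\cite{Celis} for constrained DPPs takes time exponential in the number of constraints.

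For dense graphs, Dyer, Frieze and Jerrum \cite{DFJ} approximately count Hamilton paths and cycles when the minimum degree is at least $(\frac12+\alpha)n$. Yuster \cite{Yuster} proved lower bounds on $c_k(G)$ for graphs whose minimum degree is roughly $n/k$ or more. His degree threshold is essentially tight, unlike the one in Corollary~\ref{cor:classes}(c), but his results do not cover sparse graphs.

Approximate counting and sampling in the local lemma regime go back to Moitra \cite{Moitra} and to Guo, Jerrum and Liu \cite{GJL}. For independent variables, Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ} reached the optimal condition up to a constant, and Jain, Mizgerd and Pham \cite{JMP} proved an asymmetric version. He, Qiu and Sun \cite{HQS} consider random permutations, to which the lopsided lemma applies. For zero-free regions in the local lemma regime, see Liu and Yu \cite{LY}.

Our proof builds on several known ideas. Treating one variable at a time while maintaining bounds on logarithmic derivatives is the barrier method of Marcus, Spielman and Srivastava \cite{MSS}, which Anari and Oveis Gharan \cite{AO} extended to strongly Rayleigh measures. Both works use stability-preserving operators. Imposing degree constraints through one linear functional per vertex variable appears in the work of Wagner \cite{Wagner}. The use of zero-free regions for approximate counting is due to Barvinok \cite{Barvinok}, and the extrapolation of analytic functions from noisy values is studied by, e.g., Demanet and Townsend \cite{DT}. Finally, path coupling with a metric that records how close a constraint is to being tight was used by Bordewich, Dyer and Karpinski \cite{BDK}.

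\subsection{Outline}

Section~\ref{sec:prelim} introduces the tools and the Markov chain. Section~\ref{sec:overview} states our two technical results and derives Theorems~\ref{thm:trees} and~\ref{thm:main} from them. These two results are proved in Sections~\ref{sec:zero} and~\ref{sec:mix}. The appendices contain the proofs of the preliminary lemmas and of Corollary~\ref{cor:classes}.

\section{Preliminaries}\label{sec:prelim}

For $K\subseteq E$ we write $z^K=\prod_{e\in K}z_e$, $\partial^K=\prod_{e\in K}\partial_e$ and $K+e=K\cup\{e\}$. The all-ones vector is denoted by $\one$.

\subsection{Stable polynomials and strongly Rayleigh measures}

A polynomial is \emph{stable} if it does not vanish when all variables have positive imaginary part. If it is also homogeneous, then multiplying all variables by $\mathrm{i}$ shows that it does not vanish when all variables have positive real part.

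\begin{definition}[\cite{BBL}]\label{def:sr}
The distribution of a random set $X\subseteq E$ is \emph{strongly Rayleigh} if its generating polynomial $g(z)=\E[z^X]$ is stable.
\end{definition}

Random spanning trees and DPPs with symmetric kernels are strongly Rayleigh \cite{BBL}. In both cases $g$ is a determinant and can be evaluated in polynomial time. We use the following facts, for which see \cite[Section 3 and Theorem 4.5]{BBL} and \cite[Section 5]{MSS}.

\begin{proposition}\label{prop:stable}
Let $P$ be a stable polynomial with non-negative coefficients.
\begin{enumerate}
\item[(i)] Every partial derivative of $P$ is stable or identically zero.
\item[(ii)] The homogenization $\widehat P(z,z_0)=z_0^{\deg P}P(z/z_0)$ is stable.
\item[(iii)] At every point with positive coordinates, $P\cdot\partial_i\partial_jP\le\partial_iP\cdot\partial_jP$ for all $i,j$.
\end{enumerate}
\end{proposition}

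From now on $X$ is strongly Rayleigh with generating polynomial $g$, and $p_e=\Pr[e\in X]$, so that $M_i=\sum_{e\in S_i}p_e$. We discard the elements with $p_e=0$ and then the empty sets $S_i$, and we assume that at least one set remains. Thus all $p_e$ and $M_i$ are positive. The lemmas of this section are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:gradient}
If $\re z_f>1/2$ for all $f\in E$, then $g(z)\ne0$ and $|\partial_eg(z)|\le2p_e|g(z)|$ for all $e\in E$.
\end{lemma}

\subsection{Functions with positive real part}

We need two standard consequences of the Schwarz--Pick lemma.

\begin{lemma}\label{lem:harnack}
Let $h$ be a holomorphic function of one variable with positive real part.
\begin{enumerate}
\item[(a)] If $h$ is defined on $\{\re y>-a\}$, where $a>0$, then $|h(u)|\le(1+u/a)\,|h(0)|$ for all real $u>0$.
\item[(b)] If $h$ is defined on $\{|x|<R\}$ and $|x|,|x'|\le R/\rho$ for some $\rho>1$, then $|h(x)|\le\big(\frac{\rho+1}{\rho-1}\big)^2|h(x')|$.
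\end{enumerate}
\end{lemma}

\subsection{Approximation schemes and path coupling}

An \emph{FPRAS} for a quantity $Z$ is a randomized algorithm that, given $\epsilon\in(0,1)$, returns a number in $[(1-\epsilon)Z,(1+\epsilon)Z]$ with probability at least $3/4$, in time polynomial in $1/\epsilon$ and the input size. Taking the median of independent runs reduces the failure probability in the usual way.

\begin{theorem}[Path coupling \cite{BD}; see also {\cite[Chapter 14]{LP}}]\label{thm:coupling}
Suppose that the states of a finite ergodic Markov chain are the vertices of a connected graph with edge lengths at least $1$. Equip them with the shortest-path metric, and let $\Delta$ be its diameter. Assume that for every edge, of length $\ell$ say, one step of the chain from its two endpoints can be coupled so that the expected distance afterwards is at most $(1-\beta)\ell$. Then, from any initial state, the total variation distance from stationarity after $\tau$ steps is at most $(1-\beta)^\tau\Delta$.
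\end{theorem}

\subsection{Thinning and the insertion/deletion chain}\label{sec:thin}

For $s\in\C$ and $K\subseteq E$, let
\[
\nu_s(K)=s^{|K|}\,(\partial^Kg)\big((1-s)\one\big).
\]
For $s\in[0,1]$ this is the distribution of the \emph{thinned} set, obtained by keeping every element of $X$ independently with probability $s$. By Taylor's formula, for every $s\in\C$,
\begin{equation}\label{eq:taylor}
\sum_{K\subseteq E}\nu_s(K)\,w^K=g\big((1-s)\one+sw\big).
\end{equation}
For $0\le i\le m$, let $\mathcal F_i$ be the family of sets satisfying the first $i$ constraints, and define the polynomial
\[
Z_i(s)=\sum_{K\in\mathcal F_i}\nu_s(K).
\]
Then $Z_0(s)=1$ and $Z_m(1)=Z$.

For rational $s$, the value $\nu_s(K)$ can be computed with $|K|+1$ oracle calls. To do so, set $z_e=x$ for $e\in K$ and $z_e=1-s$ otherwise, and find the coefficient of $x^{|K|}$ in $g$ by interpolation. Now let $0<s<1/2$. The support of $\nu_s$ is closed under taking subsets. For $K$ in the support and $e\notin K$, we write $\omega_e(K)=\nu_s(K+e)/\nu_s(K)$.

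\begin{lemma}\label{lem:odds}
Let $0<s<1/2$ and $\nu_s(K)>0$. Then $\omega_e(K)\le2sp_e$ for all $e\notin K$. If $f\notin K$ and $\nu_s(K+f)>0$, then $\omega_e(K+f)\le\omega_e(K)$ for all $e\notin K+f$, and
\[
\sum_{e\notin K+f}\big(\omega_e(K)-\omega_e(K+f)\big)\le2s.
\]
\end{lemma}

The \emph{insertion/deletion chain} $\M_{i,s}$ has state space $\Omega_i=\{K\in\mathcal F_i:\nu_s(K)>0\}$.

\begin{mdframed}
One step of $\M_{i,s}$ from the state $K\in\Omega_i$:
\begin{itemize}
\item Draw $e\in E$ and $U\in[0,1]$ independently and uniformly.
\item If $e\in K$ and $U<1/2$, then delete $e$.
\item If $e\notin K$, $K+e\in\Omega_i$ and $U>1-\omega_e(K)/2$, then insert $e$.
\end{itemize}
\end{mdframed}

\noindent Since $\omega_e(K)\le1$, the chain is lazy. Every state communicates with $\emptyset$, so it is irreducible. Detailed balance holds for the distribution proportional to $\nu_s$ on $\Omega_i$.

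\section{Proof approach overview}\label{sec:overview}

Thinning interpolates between an easy problem and ours. For small $s$ the elements of the thinned set interact weakly, and we can estimate $Z_m(s)$ by sampling. If $Z_m$ has no zeros in a disc that contains $1$ with room to spare, then sufficiently accurate estimates for small $s$ determine $Z_m(1)$. The next two theorems provide these ingredients.

\begin{theorem}\label{thm:zero}
Assume \eqref{eq:slack} and let $\eta_i=e^{-b_i/(25t)}$. For all $s\in\C$ with $|s|\le2$ and all $i\in[m]$, we have $Z_i(s)\neq0$ and
\[
\left|\frac{Z_i(s)}{Z_{i-1}(s)}-1\right|\le\eta_i .
\]
\end{theorem}

\begin{theorem}\label{thm:mix}
Assume \eqref{eq:slack} and let $0<s\le s_0:=\frac1{8(t+2)}$. For every $0\le i\le m$ and every initial state, the chain $\M_{i,s}$ is within total variation distance $\delta$ of stationarity after $\lceil4N\ln(N(t+1)/\delta)\rceil$ steps.
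\end{theorem}

Note that \eqref{eq:slack} gives $\eta_i\le(2t)^{-8}\le1/256$. Theorem~\ref{thm:zero} alone would allow us to truncate the Taylor series of $\log Z_m$ after logarithmically many terms, as in \cite{Barvinok}. Computing these terms by enumeration takes quasi-polynomial time, which is why we use the Markov chain instead.

\subsection{Proving Theorem \ref{thm:main}}

The lower bound on $Z$ is Theorem~\ref{thm:zero} at $s=1$. For the algorithm, let $\Log$ be the principal logarithm and put
\[
\varphi(s)=\sum_{i=1}^m\Log\frac{Z_i(s)}{Z_{i-1}(s)} .
\]
By Theorem~\ref{thm:zero}, $\varphi$ is holomorphic in a neighbourhood of the disc $|s|\le2$, and $|\varphi|\le m$ on this disc. Moreover, $\varphi(0)=0$ and $\varphi(1)=\ln Z$.

\medskip\noindent\textbf{Extrapolation.}
Let $d=\lceil3\ln(8m/\epsilon)\rceil$ and $\sigma_j=js_0/d$ for $0\le j\le d$. The polynomial of degree at most $d$ that agrees with $\varphi$ at these points takes the value $\sum_j\lambda_j\varphi(\sigma_j)$ at $1$, where $\lambda_j=\prod_{l\ne j}(1-\sigma_l)/(\sigma_j-\sigma_l)$. Hermite's remainder formula gives
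\begin{equation}\label{eq:hermite}
\Big|\varphi(1)-\sum_{j=0}^d\lambda_j\varphi(\sigma_j)\Big|
=\bigg|\frac1{2\pi\mathrm{i}}\oint_{|\zeta|=2}\frac{\varphi(\zeta)}{\zeta-1}\prod_{j=0}^d\frac{1-\sigma_j}{\zeta-\sigma_j}\,d\zeta\bigg|
\le2m\Big(\frac23\Big)^{d+1}\le\frac\epsilon4 .
\end{equation}
The coefficients satisfy
\begin{equation}\label{eq:lagrange}
\sum_{j=0}^d|\lambda_j|\le\sum_{j=0}^d\frac{(d/s_0)^d}{j!\,(d-j)!}=\frac{(2d/s_0)^d}{d!}\le\Big(\frac6{s_0}\Big)^d .
\end{equation}
Set $\theta=\frac\epsilon4(s_0/6)^d$. By \eqref{eq:hermite} and \eqref{eq:lagrange}, estimates of $\varphi(\sigma_1),\dots,\varphi(\sigma_d)$ with additive error $\theta$ determine $\ln Z$ with additive error $\epsilon/2$. Exponentiating gives $Z$ with relative error less than $\epsilon$.

\medskip\noindent\textbf{Estimation.}
Fix $i\in[m]$ and $j\in[d]$. The ratio $Z_i(\sigma_j)/Z_{i-1}(\sigma_j)$ is the stationary probability, for the chain $\M_{i-1,\sigma_j}$, that constraint $i$ is satisfied. It is at least $3/4$ by Theorem~\ref{thm:zero}. We run the chain from $\emptyset$ until it is within distance $\theta/(8m)$ of stationarity, and repeat this independently $\lceil32m^2\theta^{-2}\ln(8md)\rceil$ times. By Hoeffding's inequality, the fraction of runs ending in a set that satisfies constraint $i$ is within $\theta/(4m)$ of the ratio, except with probability $1/(4md)$. Its logarithm is then within $\theta/(2m)$ of the logarithm of the ratio.

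With probability at least $3/4$ this holds for all $i$ and $j$. We then know every $\varphi(\sigma_j)$ up to $\theta/2$, which leaves room for rounding the logarithms. Since $1/\theta=(2m/\epsilon)^{O(\log2t)}$, the claimed running time follows from Theorem~\ref{thm:mix}. \qed

\subsection{Proving Theorem \ref{thm:trees}}

Let $E$ be the edge set of $G$, let $X=T$, and let $S_v$ be the set of edges at $v$. Then $t=2$ and $M_v=\E[\deg_T(v)]\ge1$. Hence $1000M_v\ge400(M_v+\ln4)$, and \eqref{eq:slack} holds. By the matrix-tree theorem, both $g$ and the total weight of all spanning trees can be computed in polynomial time. We multiply this total weight by the estimate from Theorem~\ref{thm:main}. The lower bound is that of Theorem~\ref{thm:main} with $t=2$. \qed

\section{A complex barrier argument}\label{sec:zero}

In this section we prove Theorem~\ref{thm:zero}. Every constraint receives two variables. The variable $x$ records the load of the constraint, and imposing a capacity $b$ means discarding the powers of $x$ above $b$. To show that little is discarded, we need an upper bound on a whole circle $|x|=\rho>1$, although our polynomials may have zeros inside it. The auxiliary variable $y$ serves this purpose. Increasing $y$ brings every point of the circle into a zero-free region, and a reflection transfers the resulting bound back to $y=0$.

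Let $\rho=2^{1/(2t)}$, so that $\rho\le\sqrt2$ and $\rho-1\ge1/(3t)$. We work on the open convex set
\[
D=\Big\{(x,y)\in\C^2:\ |x|<\rho^2,\ \ \re y>4|x-1|-\frac1{2t}\Big\},
\]
which contains $(1,0)$. For $P\in\C[x,y]$ with $P(x,0)=\sum_ja_jx^j$, define $L_bP=\sum_{j\le b}a_j$.

The next lemma says that the linear functional $L_b$ is close to evaluation at $(1,0)$, and that it preserves domination with no loss at all. The second property is what allows us to apply it arbitrarily many times.

\begin{lemma}\label{lem:barrier}
Let $M>0$, let $b\ge200t(M+\ln(2t))$ be an integer, and put $\eta=e^{-b/(25t)}$. Let $P\in\C[x,y]$ satisfy
\[
P\ne0,\qquad|\partial_xP|\le8M|P|,\qquad|\partial_yP|\le2M|P|
\]
at every point of $D$. Then:
\begin{enumerate}
\item[(a)] $|L_bP-P(1,0)|\le\eta\,|P(1,0)|$;
\item[(b)] if $Q\in\C[x,y]$ satisfies $|Q|\le|P|$ on $D$, then $|L_bQ|\le|L_bP|$.
\end{enumerate}
\end{lemma}

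\begin{proof}
Let $Q$ be as in (b), let $c\in\C$ with $|c|<1$, and put $H=P+cQ$. On $D$ we have $H=Ph$, where $h=1+cQ/P$ is holomorphic with positive real part. In particular, $H$ has no zeros in $D$. Fix $x$ with $|x|=\rho$, and note that $|x-1|<5/2$. We bound $|H(x,0)|$ in three steps.

First, $(x,y)\in D$ whenever $\re y\ge10$. So the univariate polynomial $y\mapsto H(x,y)$ is not identically zero, and all its roots have real part less than $10$. Each root is therefore closer to $0$ than to $20$. Factoring the polynomial gives
\begin{equation}\label{eq:reflect}
|H(x,0)|\le|H(x,20)| .
\end{equation}

Second, the segment from $(1,0)$ to $(x,20)$ lies in $D$. Integrating the logarithmic derivative of $P$ along it gives
\begin{equation}\label{eq:Pgrowth}
|P(x,20)|\le\exp\big(8M\cdot\tfrac52+2M\cdot20\big)\,|P(1,0)|=e^{60M}\,|P(1,0)| .
\end{equation}

Third, $D$ contains the half-plane $\{(1,y):\re y>-1/(2t)\}$ and the disc $\{(\xi,20):|\xi|<\rho^2\}$. We apply Lemma~\ref{lem:harnack}(b) on the disc and then Lemma~\ref{lem:harnack}(a) on the half-plane. As $\frac{\rho+1}{\rho-1}\le7t$, we obtain
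\begin{equation}\label{eq:hgrowth}
|h(x,20)|\le49t^2\,|h(1,20)|\le49t^2\cdot41t\,|h(1,0)| .
\end{equation}

Together, \eqref{eq:reflect}--\eqref{eq:hgrowth} show that $|H(x,0)|\le2009\,t^3e^{60M}|H(1,0)|$ on the circle $|x|=\rho$. Now $H(1,0)-L_bH$ is the sum of the coefficients of $x^j$ in $H(x,0)$ over $j>b$. By Cauchy's estimate and $\sum_{j>b}\rho^{-j}\le3t\rho^{-b}$,
\[
|L_bH-H(1,0)|\le6027\,t^4e^{60M}\rho^{-b}\,|H(1,0)| .
\]
The assumption on $b$ gives $6027\,t^4e^{60M}\le(2t)^{13}e^{60M}\le e^{0.3\,b/t}$, while $\rho^{-b}\le e^{-0.34\,b/t}$. Hence
\begin{equation}\label{eq:close}
|L_bH-H(1,0)|\le\eta\,|H(1,0)| .
\end{equation}

Taking $Q=0$ proves (a). Since $\eta<1$ and $H(1,0)\ne0$, inequality \eqref{eq:close} also shows that $L_bP+c\,L_bQ\ne0$ for every $|c|<1$. This is only possible if $|L_bQ|\le|L_bP|$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
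Fix $s$ with $|s|\le2$. Define a polynomial in the pairs of variables $(x_1,y_1),\dots,(x_m,y_m)$ by
\[
F_0=g(z),\qquad\text{where}\qquad z_e=1+s\Big(\prod_{i:\,e\in S_i}x_i-1\Big)+\sum_{i:\,e\in S_i}y_i .
\]
Let $F_i$ be the result of applying $L_{b_i}$ to $F_{i-1}$ in the pair $(x_i,y_i)$. It is a polynomial in the pairs $(x_j,y_j)$ with $j>i$. When all $y_j$ are zero, \eqref{eq:taylor} gives
\[
F_0=\sum_{K\subseteq E}\nu_s(K)\prod_{j=1}^mx_j^{|K\cap S_j|}.
\]
It follows that $Z_i(s)$ is the value of $F_i$ when all remaining pairs equal $(1,0)$.

We prove by induction on $i$ that, at every point of $D^{m-i}$,
\begin{equation}\label{eq:invariant}
F_i\ne0,\qquad|\partial_{x_j}F_i|\le8M_j|F_i|,\qquad|\partial_{y_j}F_i|\le2M_j|F_i|\qquad(j>i).
\end{equation}

Let $i=0$. On $D^m$, a product of at most $t$ of the $x_j$ has modulus at most $\rho^{2t}=2$. By telescoping, $|\prod_jx_j-1|\le2\sum_j|x_j-1|$, where $j$ ranges over the constraints containing a given element $e$. Consequently,
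\[
\re z_e\ge1+\sum_{j:\,e\in S_j}\big(\re y_j-4|x_j-1|\big)>\frac12 .
\]
For $e\in S_j$ we have $|\partial z_e/\partial x_j|\le4$ and $\partial z_e/\partial y_j=1$, and both derivatives vanish for $e\notin S_j$. Lemma~\ref{lem:gradient} and the chain rule now give \eqref{eq:invariant}.

Assume that \eqref{eq:invariant} holds for $i-1$. Fix the pairs with index greater than $i$ at arbitrary points of $D$, and view $F_{i-1}$ as a polynomial $P$ in $(x_i,y_i)$. It satisfies the hypotheses of Lemma~\ref{lem:barrier} with $M=M_i$ and $b=b_i$. Part (a) gives
\begin{equation}\label{eq:ratio}
|F_i-P(1,0)|\le\eta_i\,|P(1,0)|,
\end{equation}
so $F_i\ne0$. For $j>i$, we apply part (b) with $Q=\partial_{x_j}F_{i-1}/(8M_j)$ and with $Q=\partial_{y_j}F_{i-1}/(2M_j)$. The functional $L_{b_i}$ acts only on $(x_i,y_i)$, so it commutes with these derivatives. This yields the two inequalities in \eqref{eq:invariant} and completes the induction.

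Finally, set all pairs with index greater than $i$ equal to $(1,0)$. Then $F_i=Z_i(s)$ and $P(1,0)=Z_{i-1}(s)$. Both are non-zero, and \eqref{eq:ratio} is the claimed inequality.
\end{proof}

\section{Rapid mixing of the insertion/deletion chain}\label{sec:mix}

A tight constraint $j$ blocks insertions at a total rate of up to $2sM_j$, which is large when $M_j$ is. On the other hand, a constraint with a high load loses elements much faster than it gains them. We therefore use edge lengths that shrink geometrically as the constraints move away from being tight.

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Join two states $K$ and $K'=K+f$ of $\Omega_i$ by an edge of length
\[
\ell=1+\sum_{j\in J}\psi_j,\qquad\text{where}\quad J=\{j\le i:f\in S_j\},\quad a_j=|K\cap S_j|,\quad\psi_j=2^{a_j+1-b_j}.
\]
Since $K'\in\mathcal F_i$, we have $\psi_j\le1$. So all lengths lie in $[1,t+1]$. Any two states are connected through their intersection, and the diameter is at most $N(t+1)$.

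We couple the steps from $K$ and $K'$ by using the same $e$ and $U$. In each case below, we bound the contribution to the expectation of the new distance minus $\ell$, multiplied by $2N$.

\smallskip\noindent\underline{Case 1:} $e=f$. If $U<1/2$, both copies end in $K$. Otherwise they either both end in $K'$ or do not move. The contribution is at most $-\ell$.

\smallskip\noindent\underline{Case 2:} $e\in K$. If $U<1/2$, both copies delete $e$. They remain adjacent, and $\psi_j$ is halved for every $j\in J$ with $e\in S_j$. Summing over $e$, the contribution is at most $-\frac12\sum_{j\in J}a_j\psi_j$.

\smallskip\noindent\underline{Case 3:} $e\notin K'$. By Lemma~\ref{lem:odds}, and because $\Omega_i$ is closed under taking subsets, $e$ is inserted into $K$ whenever it is inserted into $K'$.

If both copies insert $e$, they remain adjacent and $\psi_j$ is doubled for every $j\in J$ with $e\in S_j$. As $\omega_e(K')\le2sp_e$, these moves contribute at most $2s\sum_{j\in J}M_j\psi_j$ in total.

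If only $K$ inserts $e$, then the path from $K+e$ to $K'$ through $K$ has length at most $\ell+t+1$. There are two ways in which this can happen.
\begin{itemize}
\item If $K'+e\in\mathcal F_i$, the move has probability $(\omega_e(K)-\omega_e(K'))/(2N)$. By Lemma~\ref{lem:odds}, the numerators sum to at most $2s$.
\item If $K+e\in\mathcal F_i$ but $K'+e\notin\mathcal F_i$, then $e\in S_j$ for some $j\in J$ with $a_j=b_j-1$, that is, with $\psi_j=1$. The move has probability at most $2sp_e/(2N)$, and these numerators sum to at most $2s\sum_{j\in J}M_j\psi_j$.
\end{itemize}
These moves thus contribute at most $2s(t+1)\big(1+\sum_{j\in J}M_j\psi_j\big)$.

\smallskip
Adding the three cases and using $2s(t+2)\le1/4$, we get at most
\[
-\ell+\frac14+\sum_{j\in J}\psi_j\Big(\frac{M_j}4-\frac{a_j}2\Big).
\]
A term of the sum is positive only if $a_j<M_j/2$. It is then at most $\frac{M_j}4\,2^{M_j/2+1-b_j}\le2^{2M_j-b_j}$, which is less than $1/(4t)$ by \eqref{eq:slack}. As $|J|\le t$, the whole expression is at most $-\ell+1/2\le-\ell/2$. Theorem~\ref{thm:coupling} therefore applies with $\beta=1/(4N)$.
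\end{proof}

\section{Discussion and future directions}\label{sec:disc}

The main question left open is sampling. The usual reduction from sampling to counting fixes the elements one at a time. This uses up capacity, so \eqref{eq:slack} eventually fails. Theorem~\ref{thm:mix} only samples thinned sets. It would be interesting to know whether the base-exchange walk on degree-bounded spanning trees mixes rapidly under the hypothesis of Theorem~\ref{thm:trees}.

A second question is how much slack is needed. For large expected degrees, can the factor $1000$ be replaced by any constant greater than $1$? For independent elements and bounded $M_i$, the capacities required by the local lemma grow only logarithmically with the degree of the dependency graph. We do not know whether the dependence on $t$ in \eqref{eq:slack} can likewise be made logarithmic.

Finally, our argument uses stability in Lemmas~\ref{lem:gradient} and~\ref{lem:odds}, and it handles upper bounds only. It remains open whether Theorem~\ref{thm:main} extends to the bases of arbitrary matroids, or to constraints with both lower and upper bounds.

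\appendix

\section{Missing proofs from Section \ref{sec:preliminaries}}\label{app:prelim}

Let $\widehat g$ be the homogenization of $g$. By Proposition~\ref{prop:stable}, $\widehat g$ and all its non-zero derivatives are homogeneous and stable. Hence they do not vanish when all variables have positive real part.

\begin{proof}[Proof of Lemma \ref{lem:gradient}]
We have $g(z)=\widehat g(z,1)\ne0$. Write $\widehat g=A+z_eB$, where $A$ and $B=\partial_e\widehat g$ do not depend on $z_e$. The polynomial $B$ is non-zero because $p_e>0$. If the other variables have positive real part, then $z_e+A/B\ne0$ for all $z_e$ with $\re z_e>0$, and so $\re(A/B)\ge0$. Thus $\widehat g/\partial_e\widehat g$ has positive real part whenever all variables do.

The vector $u=(z,1)-\frac12\one$ has coordinates with positive real part. Therefore the rational function
\[
\phi(\tau)=\frac{\widehat g(u+\tau\one)}{\partial_e\widehat g(u+\tau\one)}
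\]
has no poles and has positive real part on $\{\re\tau\ge0\}$. By homogeneity, and since $\widehat g(\one)=1$ and $\partial_e\widehat g(\one)=p_e$, we have $\phi(\tau)=\tau/p_e+O(1)$ as $|\tau|\to\infty$. So $\re(\phi(\tau)-\tau/p_e)$ is a bounded harmonic function on this half-plane, and it is positive on the imaginary axis. By the minimum principle it is non-negative throughout. At $\tau=1/2$ we obtain $|g(z)/\partial_eg(z)|\ge1/(2p_e)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harnack}]
The hyperbolic metric of the right half-plane is $|dw|/\re w$, which is at least $|dw|/|w|$. By the Schwarz--Pick lemma, the values of $\ln|h|$ at two points therefore differ by at most the hyperbolic distance between these points in the domain of $h$. In (a) this distance is $\ln(1+u/a)$. In (b) both points are within distance $\ln\frac{\rho+1}{\rho-1}$ of the centre.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:odds}]
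All polynomials in this proof are evaluated at $z=(1-s)\one$ and $z_0=1$. Let $P=\partial^K\widehat g$, so that $\omega_e(K)=s\,\partial_eP/P$. Suppose that $\nu_s(K+f)>0$, and let $P'=\partial_fP$. For $e\in E\cup\{0\}$ put
\[
\delta_e=\frac{\partial_eP}{P}-\frac{\partial_eP'}{P'} .
\]
By Proposition~\ref{prop:stable}(iii), every $\delta_e$ is non-negative. The polynomials $P$ and $P'$ are homogeneous and their degrees differ by one, so Euler's identity gives
\[
(1-s)\sum_{e\in E}\delta_e+\delta_0=1 .
\]
For $e\notin K+f$ we have $\omega_e(K)-\omega_e(K+f)=s\delta_e$. These differences are thus non-negative, and their sum is at most $s/(1-s)\le2s$. Finally, this monotonicity and Lemma~\ref{lem:gradient} give $\omega_e(K)\le\omega_e(\emptyset)\le2sp_e$.
\end{proof}

\section{Expected degrees in uniform spanning trees}\label{app:degrees}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
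By Theorem~\ref{thm:trees}, it suffices to show that $M_v=\E[\deg_T(v)]\le k/1000$ for every vertex $v$. By Kirchhoff's formula \cite[Chapter 4]{LyP}, $M_v$ is the sum of the effective resistances between $v$ and its neighbours.

In case (a), all $M_v$ are equal and they sum to $2(n-1)$, so $M_v<2$.

In case (b), the smallest non-zero Laplacian eigenvalue is at least $\gamma r$. Every effective resistance is then at most $2/(\gamma r)$, so $M_v\le2/\gamma$.

In case (c), let $\delta$ be the minimum degree. We show that $M_v\le6n/\delta$. Delete the row and column of $v$ from the degree matrix and from the adjacency matrix, and call the results $W$ and $A$. The matrix $L=W-A$ is positive definite. Let $B$ be the principal submatrix of $L^{-1}$ indexed by the neighbours of $v$. Its diagonal entries are the effective resistances to $v$, so $M_v=\operatorname{tr}B$.

The matrix $L$ is the Laplacian of $G-v$ plus the coordinate projection onto the neighbours of $v$. It thus dominates this projection, and so all eigenvalues of $B$ are at most $1$. Next,
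\[
\operatorname{tr}\big((W^{-1/2}AW^{-1/2})^2\big)\le\sum_x\sum_{y\sim x}\frac1{\deg_G(x)\deg_G(y)}\le\frac n\delta ,
\]
so at most $4n/\delta$ eigenvalues of $W^{-1/2}AW^{-1/2}$ exceed $1/2$. Hence $\xi^{\top}L\xi\ge\frac12\xi^{\top}W\xi\ge\frac\delta2\|\xi\|^2$ on a subspace of codimension at most $4n/\delta$. It follows that at most $4n/\delta$ eigenvalues of $L^{-1}$ exceed $2/\delta$, and by interlacing the same is true of $B$. We conclude that $M_v\le4n/\delta+2n/\delta=6n/\delta$.
\end{proof}

\end{document}
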